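# Balls into bins via local search: a short proof of the maximum load and cover time bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In local search allocation, each ball starts at a random vertex of a graph and moves to less loaded neighbors until it can move no further. Bringmann, Sauerwald, Stauffer and Sun bounded the maximum load and the cover time of this process on all bounded-degree graphs, and showed that their bounds are tight on vertex-transitive graphs. We give a short, self-contained proof of these results. The upper bounds all come from a one-step estimate for an elementary symmetric polynomial, followed by Markov's inequality. The lower bound on the maximum load comes from a local pattern of births that forces a high load. The proof uses no coupling and no martingale concentration inequality, and it holds for every tie-breaking rule.

*Keywords and phrases.* balls-into-bins, local search, potential function, elementary symmetric polynomial.

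## 1 Introduction

When $n$ balls are thrown independently and uniformly into $n$ bins (the *1-choice process*), the fullest bin typically receives $\Theta(\log n/\log\log n)$ balls [7]. If each ball takes the less loaded of two random bins, this drops to $\Theta(\log\log n)$ [1, 4]. In a network, however, two random bins may be far apart, so one would like a rule that compares only neighboring bins.

*Local search allocation*, due to Bogdan et al. [2], is such a rule. The bins are the $n$ vertices of a graph $G=(V,E)$. Balls are born one at a time, at independent and uniformly random vertices. As long as some neighbor of its current vertex has strictly smaller load, a ball moves to a least loaded neighbor. It is placed where it stops.

Bogdan et al. found the order of the maximum load on expanders and grids. Bringmann et al. [3] extended this to all vertex-transitive graphs of bounded degree. They also determined the order of the *cover time*, the number of balls needed until no bin is empty. The purpose of this paper is to give a simpler proof of their bounded-degree results.

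### 1.1 Results

Write $B_u^r$ for the set of vertices at distance at most $r$ from $u$. Following [3], put
$$R_1=\min\{r\in\mathbb N: r|B_u^r|\log r\ge\log n\text{ for all }u\in V\},$$
$$R_2=\min\{r\in\mathbb N: r|B_u^r|\ge\log n\text{ for all }u\in V\}.$$
The three theorems below are Theorems 1.1–1.3 of [3]. Their general versions, which do not assume transitivity, are stated and proved in Sections 4 and 5.

#### Maximum load

**Theorem 1.1** (Maximum load when $m=n$). *On a vertex-transitive graph of bounded degree, $n$ balls produce a maximum load of $\Theta(R_1)$ with probability at least $1-n^{-1}$.*

**Theorem 1.2** (Maximum load when $m\ge n$). *On any graph of bounded degree, $m\ge n$ balls produce a maximum load of $O(m/n+R_2)$ with probability at least $1-n^{-1}$.*

To our knowledge, the only earlier proof is the one in [3]. For the upper bounds, it builds a majorization coupling with a weighted 1-choice process, using a lemma of [1]. It then estimates the sum of the largest weights of that process in several stages. For the lower bound, it uses majorization again, together with a second coupling that gives a Lipschitz property, and McDiarmid's inequality.

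We replace the upper bound argument by one expectation bound (Lemma 3.1), and the lower bound argument by independent trials. The whole proof of Theorem 1.1 consists of Section 2, Lemma 3.1, Proposition 3.3 and Theorem 4.1.

#### Cover time

**Theorem 1.3** (Cover time). *On a vertex-transitive graph of bounded degree, the cover time is $\Theta(R_2n)$ with probability at least $1-n^{-1}$.*

In [3] the upper bound needs a separate martingale argument with a variance estimate. Here it is Lemma 3.1 with a different value of the parameter. The remaining theorem of [3], on the cover time of dense graphs, is a reduction to a known coupon collector process, and we do not revisit it.

#### Relation to earlier arguments

We keep two elementary observations from earlier work and reprove both. Adjacent loads differ by at most one [2], and the load shifted by a distance function does not increase along a search [3, Lemma 3.1]. Bounding one load through the total load of a neighborhood also comes from [2, 3]. Pyramids of births and birth-free neighborhoods already appear in the lower bounds of [3].

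Exponential potentials are standard in balanced allocations (see, e.g., [6]), and Schmidt, Siegel and Srinivasan [8] used elementary symmetric polynomials for tail bounds. Identity (3.1) is the classical calculation behind the Schur-concavity of these polynomials [5]. What we add is the potential that combines these ingredients, and the two lower bound arguments that avoid the Lipschitz property.

## 2 Background and notation

The graph $G$ need not be connected. Its degrees are at most a constant $\Delta\ge2$, and $n$ is sufficiently large in terms of $\Delta$. Logarithms are natural, and $d(\cdot,\cdot)$ is the graph distance.

Let $U_i$ be the birthplace of ball $i$, and let $X_v^{(m)}$ be the load of $v$ after $m$ balls. We write $X_{\max}^{(m)}$ and $X_{\min}^{(m)}$ for the extreme loads, $X_S^{(m)}=\sum_{v\in S}X_v^{(m)}$ for the load of a set, and $T_{\rm cov}$ for the cover time. Ties may be broken by any rule, possibly random and dependent on the past. Each $U_i$ is uniform and independent of everything that precedes it.

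For graphs that are not transitive, the lower bounds of [3] involve two further radii. For $\gamma\in(0,1/2]$, let
$$R_1^{(\gamma)}=\max\{r\in\mathbb N: r|B_u^r|\log r<\log n\text{ for at least }n^{1/2+\gamma}\text{ vertices }u\},$$
$$R_2^{(\gamma)}=\max\{r\in\mathbb N: r|B_u^r|<\log n\text{ for at least }n^{1/2+\gamma}\text{ vertices }u\}.$$
On a vertex-transitive graph, $R_i^{(\gamma)}=R_i-1$. Since $|B_u^r|\le2\Delta^r$, all four radii tend to infinity with $n$, uniformly in $G$ and $\gamma$.

**Lemma 2.1** (Smoothness). *For all $u,v$ and $m$, we have $|X_u^{(m)}-X_v^{(m)}|\le d(u,v)$.*

*Proof.* A vertex receives a ball only when its load is at most that of each neighbor. So its load never exceeds that of a neighbor by more than one. Now sum along a shortest path. ∎

**Lemma 2.2** (Packing). *Suppose that $|S|\ge\sqrt n$ and $|B_u^R|\le\log n$ for all $u\in S$. Then there is $I\subseteq S$ with $|I|\ge\sqrt n/\log n$ such that the sets $B_u^{\lfloor R/2\rfloor}$, $u\in I$, are disjoint.*

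*Proof.* Pick $u\in S$, delete $B_u^R$ from $S$, and repeat. Each round deletes at most $\log n$ vertices, and the chosen vertices are more than $R$ apart. ∎

For the lower bounds, we let the balls be born at the arrival times of an independent Poisson process of rate $n$. The births at the different vertices then form independent Poisson processes of rate 1. The number $K_t$ of balls born by time $t$ satisfies
$$\mathbf E\big[s^{K_t}\big]=e^{(s-1)tn}.\tag{2.1}$$
Markov's inequality with $s=2$ and with $s=1/2$ gives
$$\Pr[K_{1/2}>n]\le(\sqrt e/2)^n\qquad\text{and}\qquad\Pr[K_t<tn/2]\le(2/e)^{tn/2}.\tag{2.2}$$

## 3 Key technical argument

In the 1-choice process, the load of a set of $k$ bins has generating function $(1+(z-1)k/n)^m$. We show that, for $z$ away from 1, local search exceeds this by at most a constant factor per bin.

**Lemma 3.1.** *Let $S\subseteq V$ have size $k\ge1$, and suppose that $z\ge2\Delta$ or $0<z\le1/(2\Delta)$. Then, for all $m\ge0$,*
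$$\mathbf E\Big[z^{X_S^{(m)}}\Big]\le(2e)^k\Big(1+\frac{(z-1)k}{n}\Big)^m.$$

*Proof.* Given the current loads $X$, set
$$y_v=\begin{cases}z^{X_v-d(v,S)}&\text{if }z>1,\\ z^{X_v+d(v,S)}&\text{if }z<1,\end{cases}$$
with $y_v=0$ on components that do not meet $S$. Our potential is
$$\Phi=\sum_{A\subseteq V,\ |A|=k}\ \prod_{a\in A}y_a .$$
The term $A=S$ shows that $\Phi\ge z^{X_S}$. At most $k\Delta^j$ vertices lie at distance $j$ from $S$. So before the first ball,
$$\sum_v y_v\le\sum_{j\ge0}k\Delta^j(2\Delta)^{-j}=2k,\qquad\text{and hence}\qquad\Phi\le\frac{(2k)^k}{k!}\le(2e)^k.$$

Let $\Phi_v$ be the sum of the terms of $\Phi$ with $v\in A$, so that $\sum_v\Phi_v=k\Phi$. Suppose that the next ball is born at $v$ and placed at $w$. This multiplies $y_w$ by $z$, so the new potential is $\Phi'=\Phi+(z-1)\Phi_w$.

Each move of the search leads to a vertex whose load is smaller by one and whose distance to $S$ differs by at most one. Thus the exponent in the definition of $y$ does not increase along the search. The function $x\mapsto(z-1)z^x$ is increasing in both ranges of $z$, so $(z-1)y_w\le(z-1)y_v$. If $w\ne v$, cancelling the terms that contain both vertices gives
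$$\Phi_w-\Phi_v=(y_w-y_v)\sum_{A\subseteq V\setminus\{v,w\},\ |A|=k-1}\ \prod_{a\in A}y_a.\tag{3.1}$$
The last sum is nonnegative. Therefore, whether or not $w=v$,
$$\Phi'\le\Phi+(z-1)\Phi_v.\tag{3.2}$$
Averaging over the uniform birthplace $v$ yields
$$\mathbf E[\Phi'\mid\text{past}]\le\Big(1+\frac{(z-1)k}{n}\Big)\Phi.$$
The factor on the right is positive because $k\le n$, and the lemma follows by induction on $m$. ∎

**Remark 3.2.** The following variant is needed only for the lower bound on the cover time. Let $z\ge2\Delta$ and $D\subseteq V$. Summing (3.2) over $v\notin D$ gives at most $(n-|D|+(z-1)k)\Phi$, since every $(z-1)\Phi_v$ is nonnegative. So the same induction, applied to $\Phi$ times the indicator that no ball has yet been born in $D$, gives
$$\mathbf E\Big[z^{X_S^{(m)}}\mathbf 1(U_1,\dots,U_m\notin D)\Big]\le(2e)^k\Big(1+\frac{(z-1)k-|D|}{n}\Big)^m.\tag{3.3}$$

Lemma 3.1 controls both tails of the load of a single vertex.

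**Proposition 3.3.** *Let $u\in V$, let $r,m\ge0$ be integers, and let $\ell$ be real. The quantity*
$$\Big(2e\cdot e^{(z-1)m/n}\,z^{-\ell}\Big)^{|B_u^r|}\tag{3.4}$$
*is an upper bound on $\Pr[X_u^{(m)}\ge\ell+r]$ if $z\ge2\Delta$, and on $\Pr[X_u^{(m)}\le\ell-r]$ if $0<z\le1/(2\Delta)$.*

*Proof.* Let $S=B_u^r$. By smoothness, the first event forces all loads in $S$ to be at least $\ell$, and the second forces them to be at most $\ell$. In either case $z^{X_S^{(m)}}\ge z^{\ell|S|}$. Apply Markov's inequality, Lemma 3.1 and $1+x\le e^x$. ∎

## 4 Maximum load

The next theorem implies [3, Theorem 4.1], where the two thresholds are $\gamma R_1^{(\gamma)}/4$ and $56\alpha R_1$, and the two probabilities are $n^{-\omega(1)}$ and $5n^{-\alpha}$. Theorem 1.1 follows by taking $\alpha=2$.

**Theorem 4.1** (General version of Theorem 1.1). *For every graph of bounded degree, every $\gamma\in(0,1/2]$ and every $\alpha\ge1$,*
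$$\Pr\Big[X_{\max}^{(n)}<\tfrac14R_1^{(\gamma)}\Big]\le\exp(-n^{1/7})\qquad\text{and}\qquad\Pr\big[X_{\max}^{(n)}\ge5\alpha R_1\big]\le n^{-\alpha}.$$

*Proof.* We begin with the lower bound. Let $R=R_1^{(\gamma)}$ and $\ell=\lfloor R/3\rfloor\ge R/4$. Lemma 2.2 gives a set $I$ of at least $\sqrt n/\log n$ vertices $u$ that satisfy $R|B_u^R|\log R<\log n$ and have disjoint neighborhoods $B_u^\ell$. Divide the time interval $[0,1/2]$ into $\ell$ phases of equal length. Let $\mathcal E_u$ be the event that every vertex of $B_u^\ell$ has a birth in every phase.

We claim that on $\mathcal E_u$, for $0\le j\le\ell$, all loads in $B_u^{\ell-j}$ are at least $j$ after $j$ phases. This is trivial for $j=0$. Suppose it holds for some $j<\ell$, and consider a ball born at $v\in B_u^{\ell-j-1}$ in phase $j+1$. At that moment $v$ and all its neighbors have load at least $j$. So either $v$ already has load at least $j+1$, or $v$ is a local minimum and keeps the ball. This proves the claim. In particular, on $\mathcal E_u$ the load of $u$ is at least $\ell$ at time $1/2$.

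A given vertex has a birth in a given phase with probability $1-e^{-1/(2\ell)}\ge1/(3\ell)\ge1/R$. Hence, for $u\in I$,
$$\Pr[\mathcal E_u]\ge R^{-\ell|B_u^\ell|}\ge\exp\big(-\tfrac13R|B_u^R|\log R\big)\ge n^{-1/3}.$$
These events are independent, because they concern births in disjoint sets. If one of them occurs and $K_{1/2}\le n$, then $X_{\max}^{(n)}\ge\ell$. By (2.2),
$$\Pr\big[X_{\max}^{(n)}<\ell\big]\le\exp\big(-n^{1/6}/\log n\big)+(\sqrt e/2)^n\le\exp(-n^{1/7}).$$

For the upper bound, apply Proposition 3.3 with $m=n$, $r=R_1$ and $z=\ell=4\alpha R_1$. Since $R_1$ is large, we have $z\ge2\Delta$ and $2e^\ell\le\ell^{\ell/2}$. Thus
$$\Pr\big[X_u^{(n)}\ge5\alpha R_1\big]\le\big(2e^\ell\ell^{-\ell}\big)^{|B_u^{R_1}|}\le\exp\big(-2\alpha R_1|B_u^{R_1}|\log R_1\big)\le n^{-2\alpha}.$$
Summing over $u$ gives $n^{1-2\alpha}\le n^{-\alpha}$. ∎

**Proof of Theorem 1.2.** Apply Proposition 3.3 with $z=2\Delta$, $r=R_2$ and $\ell=2\Delta m/n+4R_2$. Since $z\ge e$, the base in (3.4) is at most $e^{2-4R_2}\le e^{-2R_2}$. Hence
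$$\Pr\big[X_u^{(m)}\ge2\Delta m/n+5R_2\big]\le\exp\big(-2R_2|B_u^{R_2}|\big)\le n^{-2},$$
and it remains to sum over $u$. ∎

## 5 Cover time

We first bound the minimum load, which recovers [3, Proposition 5.1].

**Proposition 5.1.** *Let $\alpha\ge1$, $\lambda=\log(2\Delta)$ and $C=\lceil4+2\lambda+4\alpha\rceil$. For all $m\ge CR_2n$,*
$$\Pr\Big[X_{\min}^{(m)}\le\frac{m}{4\lambda n}\Big]\le n^{-\alpha}.$$

*Proof.* Apply Proposition 3.3 with $z=1/(2\Delta)\le1/4$, $r=R_2$ and $\ell=R_2+m/(4\lambda n)$. The base in (3.4) is at most
$$\exp\Big(2-\frac{3m}{4n}+\lambda R_2+\frac m{4n}\Big)\le e^{-2\alpha R_2}.$$
So each vertex has load at most $m/(4\lambda n)$ with probability at most $n^{-2\alpha}$. Now sum over the vertices. ∎

The next theorem implies [3, Theorem 5.2], whose lower threshold is $\gamma R_2^{(\gamma)}n/(8\Delta)$. Theorem 1.3 follows by taking $\alpha=2$.

**Theorem 5.2** (General version of Theorem 1.3). *For every graph of bounded degree, every $\gamma\in(0,1/2]$ and every $\alpha\ge1$, with $C$ as above,*
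$$\Pr\Big[T_{\rm cov}\le\frac{R_2^{(\gamma)}n}{16\Delta}\Big]\le\exp(-n^{1/7})\qquad\text{and}\qquad\Pr[T_{\rm cov}>CR_2n]\le n^{-\alpha}.$$

*Proof.* The second bound is Proposition 5.1 with $m=CR_2n$.

For the first, put $R=R_2^{(\gamma)}$, $r=\lfloor R/2\rfloor$ and $t=R/(8\Delta)$. Let $\mathcal C$ be the event that no vertex is empty at time $t$. Lemma 2.2 gives a set $I$ of at least $\sqrt n/\log n$ vertices $u$ that satisfy $R|B_u^R|<\log n$ and have disjoint neighborhoods $B_u^r$.

Let $Q$ be the set of $u\in I$ for which no ball is born in $B_u^r$ by time $t$. The events $\{u\in Q\}$ are independent, with probabilities $p_u=e^{-t|B_u^r|}\ge n^{-1/16}$. Put $\mu=\sum_{u\in I}p_u\ge n^{7/16}/\log n$. We claim that, for every $A\subseteq I$,
$$\Pr[\mathcal C\text{ and }A\subseteq Q]\le\prod_{u\in A}\frac{p_u}4.\tag{5.1}$$

To see this, we may assume that $k=|A|\ge1$. Let $D=\bigcup_{u\in A}B_u^r$. On the event in (5.1), no ball is born in $D$ by time $t$, so each $u\in A$ receives a ball that made more than $r$ moves. The vertex which this ball visited $r$ moves before stopping lies in $B_u^r$ and has load at least $r$. Hence some set $S$, consisting of one vertex from each $B_u^r$ with $u\in A$, has total load at least $rk$ at time $t$.

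There are at most $(2\Delta^r)^k$ such sets. For each of them, take $z=2\Delta$ in (3.3), average over $m=K_t$ using (2.1), and apply Markov's inequality. This bounds the left side of (5.1) by
$$(2\Delta^r)^k\,(2\Delta)^{-rk}\,(2e)^k\,e^{2\Delta tk-t|D|}=\big(4e\cdot2^{-r}e^{R/4}\big)^k\prod_{u\in A}p_u.$$
Since $\frac12\log2>\frac14$ and $R$ is large, the expression in parentheses is at most $1/4$. This proves (5.1).

Summing (5.1) over all $A\subseteq I$ gives
$$\mathbf E\big[2^{|Q|}\mathbf 1(\mathcal C)\big]\le\prod_{u\in I}(1+p_u/4)\le e^{\mu/4}.$$
By independence, $\mathbf E[2^{-|Q|}]=\prod_{u\in I}(1-p_u/2)\le e^{-\mu/2}$. The Cauchy–Schwarz inequality now gives $\Pr[\mathcal C]^2\le e^{\mu/4}e^{-\mu/2}$. Finally, by (2.2),
$$\Pr[T_{\rm cov}\le tn/2]\le\Pr[\mathcal C]+\Pr[K_t<tn/2]\le e^{-\mu/8}+(2/e)^{tn/2}\le\exp(-n^{1/7}).\qquad∎$$

## 6 Remarks and open questions

### Other search rules

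The results of [3] are stated for uniformly random tie-breaking. We used only that a ball moves along edges to strictly smaller loads and stops at a local minimum. All the bounds therefore hold even if every search path is chosen by an adversary who knows the past but not the future birthplaces.

### The order of births

It is pointed out in [3, Remark 3.5] that a pyramid of birth counts around a vertex need not give that vertex a high load. The proof of Theorem 4.1 shows that it does when the births arrive layer by layer. Prescribing this order costs a factor of order $1/\ell$ per birth, which accounts for the factor $\log r$ in the definition of $R_1$.

### Open questions

Bringmann et al. ask whether their bounds extend to vertex-transitive graphs of unbounded degree, and whether the maximum load is $m/n+\Theta(R_2)$ for large $m$. Our argument settles neither question. The obstacle for the upper bounds in both is that Lemma 3.1 excludes the range $1/(2\Delta)<z<2\Delta$. This restriction is used only to bound the initial value of $\Phi$.
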